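\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\title{Univoque Pisot numbers and a tent map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Allouche, Frougny and Hare proved that the smallest limit point of the
univoque Pisot numbers is a quartic number $\chi$, and that exactly two
univoque Pisot numbers lie below $\chi$. We replace their tables of expansions
by five short orbit segments of a tent map. This gives a proof by hand that
$\chi$ is the smallest limit point and that a smallest univoque Pisot number
exists. The two examples are also verified by hand. The simplification is
partial: the exclusion of a third example still rests on their finite computer
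check.
\end{abstract}

\section{Introduction}

The study of expansions in a non-integer base goes back to R\'enyi \cite{Re}.
A base $\beta\in(1,2)$ is called \emph{univoque} when exactly one sequence of
zeros and ones satisfies $1=\sum_{n\ge1}s_n\beta^{-n}$. Erd\H{o}s, Jo\'o and
Komornik \cite{EJK} described the sequences that occur, and Komornik and Loreti
\cite{KL} found the least univoque base.

Which small Pisot numbers are univoque? Let $\beta_1\approx1.8800$,
$\beta_2\approx1.8867$ and $\chi=1.905166\ldots$ be the roots in $(1,2)$ of
\begin{align*}
P_1(x)&=x^{14}-2x^{13}+x^{11}-x^{10}-x^7+x^6-x^4+x^3-x+1,\\
P_2(x)&=x^{12}-2x^{11}+x^{10}-2x^9+x^8-x^3+x^2-x+1,\\
X(x)&=x^4-x^3-2x^2+1.
\end{align*}
Allouche, Frougny and Hare \cite[Section 5]{AFH} gave the following answer.
\begin{itemize}
\item[(a)] The univoque Pisot number $\chi$ is the least limit point of the
univoque Pisot numbers. Only finitely many of them lie below $\chi$, so there
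is a least one.
\item[(b)] The numbers $\beta_1$ and $\beta_2$ are univoque Pisot numbers, of
degrees $14$ and $12$.
\item[(c)] There is no other univoque Pisot number below $\chi$.
\end{itemize}
Their proof starts from the classification, due to Amara and Talmoudi, of the
Pisot numbers near a limit point. It then uses a computer twice: to guess and
verify the greedy and lazy expansions along several infinite families, and to
list and test $530$ remaining numbers. Panju \cite{Pan} later gave the greedy
expansions for all the families of the classification.

We start from the same classification and remove the first of these two
computations. The family polynomials near $\chi$ say that $X(\beta)$ is
$\pm\beta^{-n}$ times a fixed polynomial in $\beta$. We use a tent map for
which $X(\beta)$ is itself a point of the relevant orbit, and which is
multiplication by $-\beta$ near $0$. The map undoes the factor $\beta^{-n}$,
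and only the parity of $n$ matters.

We prove (a) and (b) in full, using no result of \cite{AFH}
(Theorem~\ref{main} and Proposition~\ref{two}). \emph{We do not obtain a new
proof of {\rm(c)}.} We reduce it to a finite check, whose outcome we can only
quote from \cite{AFH}. In particular, the identification of the least univoque
Pisot number with $\beta_1$ still depends on that check.

\section{Definitions and reminders}

\subsection{Univoque real numbers}

An \emph{expansion} of $x$ in base $\beta\in(1,2)$ is a binary sequence
$s=(s_n)_{n\ge1}$ with $x=\sum s_n\beta^{-n}$. One exists exactly when
$0\le x\le 1/(\beta-1)$. If $1$ has a finite expansion, then $\beta$ is not
univoque, since the last digit $1$ can be replaced by a $0$ followed by the
whole expansion.

We write $\sigma$ for the shift, and $\bar s$ for the sequence $(1-s_n)$.
Sequences are ordered lexicographically.

\begin{theorem}[\cite{EJK}]\label{EJK}
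An expansion $s$ of $1$ in a base $\beta\in(1,2)$ is the only one if and only
if $\bar s<\sigma^k(s)<s$ for all $k\ge1$.
\end{theorem}

\begin{theorem}[\cite{KL}]\label{KL}
The least univoque number is $1.787\ldots$.
\end{theorem}

From now on we therefore assume that $1.78\le\beta<2$.

\subsection{Pisot numbers}

A real algebraic integer greater than $1$ is a \emph{Pisot number} if its other
conjugates lie in the open unit disc. Put
\[
\Psi(x)=x^3-x^2-x-1,\qquad A(x)=x^3+x^2-x-1,\qquad B(x)=x^4-x^2+1 .
\]
We need the following part of the classification of Amara \cite{Am} and
Talmoudi \cite{Ta}. It is also stated in \cite[Section 1]{Pan} and
\cite[Theorem 3.1]{HS}.

\begin{theorem}\label{AT}
The limit points of the Pisot numbers that do not exceed $\chi$ are the Pisot
numbers
\[
\varphi_1\approx1.6180,\quad \varphi_2\approx1.7549,\quad
\psi_2\approx1.8393,\quad \varphi_3\approx1.8668,\quad \chi,
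\]
where $\psi_2$ is the real root of $\Psi$. Moreover:
\begin{itemize}
\item every Pisot number other than $\psi_2$ and close enough to $\psi_2$ is a
root of $x^n\Psi(x)\pm(x^3-1)$ or of $x^n\Psi(x)\pm(x+1)$, for some $n\ge1$;
\item every Pisot number other than $\chi$ and close enough to $\chi$ is a root
of $x^nX(x)\pm A(x)$ or of $x^nX(x)\pm B(x)$, for some $n\ge1$.
\end{itemize}
For large $n$, each of these polynomials has exactly one root in $(1,2)$, and
this root is a Pisot number.
\end{theorem}

\section{A preliminary dynamical result}

Put $b=\beta-1$ and
\[
T(t)=\max(-\beta t,\ \beta t-b),\qquad t_0=\beta^2-\beta-1,\qquad
t_k=T^k(t_0).
\]
The turning point of $T$ is $c=b/(2\beta)<1/4$. Thus $T(t)=-\beta t$ for
$t\le c$, and $T(t)=\beta t-b$ for $t\ge c$. We have $c<t_0<1$, so that
\[
t_1=\beta^3-\beta^2-2\beta+1<t_0 .
\]
We also note the identity $1/\beta-b=-t_0/\beta$.

The next lemma restates the usual ``switch region'' test for uniqueness (see
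\cite{DK}) after folding the interval at its midpoint. The link between unique
expansions and unimodal maps is due to Allouche and Cosnard \cite{AC}; see also
\cite{Ba}.

\begin{lemma}\label{crit}
The number $\beta$ is univoque if and only if $t_k<t_0$ for all $k\ge1$. It is
not univoque if some $t_k$ belongs to $H=[t_0\beta^{-2},\,\beta^{-2}]$.
\end{lemma}

\begin{proof}
Let $M=1/b$, and for $x\in[0,M]$ put
\[
\tau(x)=(\beta^2-1)\max(x,M-x)-\beta .
\]
Since $M<2$, we have $\tau(1)=t_0$. Both digits can begin an expansion of $x$
exactly when $x\in[1/\beta,M/\beta]$. This interval is symmetric about $M/2$,
so the condition is $\tau(x)\le(\beta+1)/\beta-\beta=-t_0/\beta$.

For any other $x$ the first digit is forced, and the remainder $x'$ satisfies
$\tau(x')=T(\tau(x))$. Indeed, by the symmetry $x\mapsto M-x$ we may assume
that $x>M/\beta$. Then $x'=\beta x-1$, and
\[
(\beta^2-1)x'-\beta=\beta\tau(x)-b,\qquad
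(\beta^2-1)(M-x')-\beta=-\beta\tau(x).
\]
Hence $\beta$ fails to be univoque exactly when $t_k\le-t_0/\beta$ for some
$k\ge0$.

This inequality implies $t_{k+1}\ge t_0$. Conversely, let $k\ge0$ be least
with $t_{k+1}\ge t_0$. Then $t_k\le t_0$, so $\beta t_k-b\le t_1<t_0$, and we
must have $-\beta t_k\ge t_0$. This proves the first assertion. Finally, if
$t\in H$, then both $-\beta t$ and $\beta t-b$ are at most $-t_0/\beta$.
\end{proof}

\section{First results}

\subsection{An interval without univoque numbers}

\begin{proposition}\label{gap}
No number in $[\psi_2,1.87]$ is univoque.
\end{proposition}

\begin{proof}
On this interval $0.54<t_0<0.63$ and
$\beta^2t_1-t_0=(\beta^2-1)\Psi(\beta)\ge0$. Put
\[
\delta=\beta^2t_1-1=\beta^5-\beta^4-2\beta^3+\beta^2-1 .
\]
This increases with $\beta$, and its value at $1.87$ is less than $0.06$. If
$\delta\le0$, then $t_1\in H$. If $\delta>0$, then $t_1>1/4>c$, and we get in
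turn
\[
t_2=(\delta-t_0)/\beta<0,\qquad t_3=t_0-\delta>c,\qquad t_4=t_1-\beta\delta .
\]
So $\beta^2t_4=1-(\beta^3-1)\delta$ lies in $[0.66,1]$, and $t_4\in H$.
\end{proof}

\subsection{Two univoque Pisot numbers}

To see that $\beta_1$ and $\beta_2$ are Pisot numbers without computing their
conjugates, we exhibit them as cases of the interlacing construction of McKee
and Smyth \cite{MS}. The short argument is included.

\begin{proposition}\label{two}
The numbers $\beta_1$ and $\beta_2$ are univoque Pisot numbers, with minimal
polynomials $P_1$ and $P_2$.
\end{proposition}

\begin{proof}
Let $Q_i(z)=z^{\deg P_i}P_i(1/z)$, and put
\[
C_1=(1-z^7)(1+z^5),\qquad C_2=(1-z^3)(1+z^2)(1+z^5).
\]
Clearing denominators shows that $Q_i/(zC_i)=z^{-1}-z+1-R_i$, where
\begin{align*}
R_1&=\frac{3-z-z^2+z^3+z^4-z^5-z^6}{2(1-z^7)}
     +\frac{3-z-z^2+z^3+z^4}{2(1+z^5)},\\
R_2&=\frac{3-z-z^2}{4(1-z^3)}+\frac1{2(1+z^2)}
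     +\frac{7-3z-z^2+z^3+3z^4}{4(1+z^5)} .
\end{align*}
At a zero $\zeta=e^{i\theta}$ of the corresponding denominator, the five
numerators equal
\[
|1-\zeta+\zeta^3|^2,\quad 3-2\cos\theta-2\cos2\theta,\quad 3-2\cos\theta,
\quad 1,\quad 7-6\cos\theta-2\cos2\theta .
\]
All are positive; in the second and the fifth, $\theta$ is $\pm\pi/5$,
$\pm3\pi/5$ or $\pi$. For a polynomial $N$ of degree less than $p$ we have
\[
\frac{N(z)}{1\pm z^p}=\frac1p\sum_{1\pm\zeta^p=0}\frac{N(\zeta)}{1-z/\zeta}.
\]
Hence $R_i=\sum w_\zeta/(1-z/\zeta)$, summed over the zeros of $C_i$, with
$w_\zeta>0$ and $\sum w_\zeta=R_i(0)=3$. These zeros are simple, so $Q_i$
vanishes at none of them.

Elsewhere in the closed unit disc, each $1/(1-z/\zeta)$ has real part at least
$1/2$. Therefore
\[
\operatorname{Re}\frac{Q_i(z)}{zC_i(z)}\le\frac1{|z|}-|z|-\frac12<0
\qquad(0.8\le|z|\le1,\ C_i(z)\ne0).
\]
By the argument principle on $|z|=0.8$, the polynomial $Q_i$ has exactly one
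zero in the closed unit disc. So $P_i$ has exactly one root of modulus at
least $1$. This root lies in $(1,2)$, since $P_i(1)<0<P_i(2)$. As $P_i(0)=1$,
every nonconstant monic integer factor of $P_i$ has a root of modulus at
least $1$. Thus $P_i$ is irreducible and $\beta_i$ is a Pisot number.

Now let $s=111001011(1001010)^\infty$ and $s'=111001101(1100)^\infty$. Then
\[
1-\sum_{n\ge1} s_nz^n=\frac{(1+z+z^2)Q_1(z)}{1-z^7},\qquad
1-\sum_{n\ge1} s'_nz^n=\frac{(1+z)Q_2(z)}{1-z^4},
\]
so these are expansions of $1$ in the bases $\beta_1$ and $\beta_2$. Neither
contains $000$. Each has just one proper tail beginning with $111$, and this
tail begins with $111001010$ for $s$ and with $111001100$ for $s'$.
Theorem~\ref{EJK} shows that both expansions are unique.
\end{proof}

\section{Main results}

\subsection{The families below $\psi_2$}

For these families any finite expansion of $1$ will do, and there is no need to
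check that it is greedy. The two expansions used here appear in
\cite[Section 2.2]{Pan}.

\begin{proposition}\label{psi}
Let $n\ge1$. If $\beta$ is a root of $x^n\Psi(x)+x^3-1$ or of
$x^n\Psi(x)+x+1$, then $\beta$ is not univoque.
\end{proposition}

\begin{proof}
Put $z=1/\beta$ and $y=(z+z^2)/(1-z^3)$. The two equations become $y=1+z^n$
and $y=1/(1-z^{n+1})$. If $3$ divides $L$, then $(1-z^L)y$ is the sum of the
$z^j$ with $0<j<L$ and $3\nmid j$. Multiply by $1-z^L$, taking
$L=3\lceil n/3\rceil$ in the first case and $L=\operatorname{lcm}(3,n+1)$ in
the second. We obtain, respectively,
\[
1=\sum_{\substack{0<j<L\\ 3\nmid j}}z^j+z^L-z^n+z^{n+L},
\qquad\qquad
1=\sum_{\substack{0<j<L\\ 3\nmid j,\ (n+1)\nmid j}}z^j .
\]
In the first formula $-z^n$ cancels one of the terms before it. Both formulas
are thus finite expansions of $1$.
\end{proof}

\subsection{The families near $\chi$}

\begin{proposition}\label{chi}
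Let $n\ge24$.
\begin{itemize}
\item[(i)] If $\beta$ is a root of $x^nX(x)+A(x)$ or of $x^nX(x)+B(x)$, then
$\beta$ is not univoque.
\item[(ii)] If $n$ is even and $\beta$ is a root of $x^nX(x)-A(x)$, then
$\beta$ is univoque.
\end{itemize}
\end{proposition}

\begin{proof}
Write $X,A,B$ for the values at $\beta$, and put $J=\beta^2-\beta+1$. On
$[1.78,2]$ we have $0<A,B\le13$ and $X'>5$. Since $1.78^4>10$, it follows that
$|X|<1.3\cdot10^{-5}$ and $|\beta-\chi|<3\cdot10^{-6}$. To within $0.001$,
\[
c\approx0.238,\qquad t_0\approx0.724,\qquad t_1\approx0.475,\qquad
H\approx[0.200,\,0.276].
\]

We use two rules. First, $t_0$ and $t_1$ lie well to the right of $c$, so
\begin{equation}\label{return}
T^2(t_0+\eta)=X+\beta^2\eta\qquad(|\eta|\le0.01).
\end{equation}
In particular $t_2=X$. Second, let $0<u<0.8$ and $t=(-\beta)^{-j}u$ with
$j\ge0$. Since $u/\beta^2<c$, the points $(-\beta)^it$ with $0\le i<j$ all lie
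to the left of $c$, and hence $T^j(t)=u$. We denote this passage by
$t\rightsquigarrow u$.

The table follows five points $u$ until they come close to $t_0$.
\begin{center}
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|}
\hline
$u$ & $u,\ T(u),\ \ldots$ & the next point, exactly\\
\hline
$u_1=A\beta^{-4}$ & $.580,\ .200,\ -.380$
 & $A/\beta-\beta^2b=t_0-X/\beta$\\
$u_2=A\beta^{-5}$ & $.304,\ -.325,\ .620,\ .276,\ -.380$
 & $A-(\beta^4-\beta^2-\beta)b=t_0-\beta X$\\
$u_3=bA\beta^{-5}$ & $.276,\ -.380$
 & $\beta b-bA/\beta^3=t_0-X/\beta^3$\\
$u_4=B\beta^{-5}$ & $.420,\ -.105,\ .200,\ -.380$
 & $\beta^3b-B/\beta=t_0+bX/\beta$\\
$u_5=JB\beta^{-7}$ & $.315,\ -.304,\ .580,\ .200,\ -.380$
 & $(\beta^4-\beta^2)b-\frac{JB}{\beta^2}=t_0+\frac{(\beta J-1)X}{\beta^2}$\\
\hline
\end{tabular}
\end{center}
The decimals serve only to compare each point with $c$ and $t_0$. They are the
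values at $\chi$, and they are correct at $\beta$ to within $0.001$. Indeed,
each $u_i$ has derivative less than $1$ in modulus as a function of $\beta$,
and one step turns a bound $d$ on the derivative into $2d+2$. So all entries of
the middle column have derivative less than $50$ in modulus. In the last
column, the left side results from applying the branches of $T$ so determined,
and each equality is an identity in $\beta$.

Below, each arrow $\to$ stands for a row of the table followed by
\eqref{return}.

\medskip\noindent\emph{The case $X=-A\beta^{-n}$.}
We have $t_2\rightsquigarrow u_1$ if $n$ is odd, and $t_2\rightsquigarrow u_2$
if $n$ is even. As $X<0$, both rows end above $t_0$. By Lemma~\ref{crit},
$\beta$ is not univoque.

\medskip\noindent\emph{The case $X=-B\beta^{-n}$.}
If $n$ is odd, then $t_2\rightsquigarrow B\beta^{-6}\approx0.221$, which lies
in $H$. If $n$ is even, then
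\[
t_2\rightsquigarrow u_4\to JX\rightsquigarrow u_5\to\beta JX
\rightsquigarrow JB\beta^{-6}\approx0.601 .
\]
The next point is approximately $0.239$, and lies in $H$. This proves (i).

\medskip\noindent\emph{The case $X=A\beta^{-n}$, with $n$ even.}
Here
\[
t_2\rightsquigarrow u_1\to-bX\rightsquigarrow u_3\to bX/\beta
\rightsquigarrow u_3 .
\]
The orbit has closed up, so we have seen all of it. For $k\ge1$, the only
values of $t_k$ above $0.6$ are $t_0-X/\beta$ and $t_0-X/\beta^3$. Both are
less than $t_0$, because $X>0$. Lemma~\ref{crit} gives (ii).
\end{proof}

\begin{theorem}\label{main}
The number $\chi$ is a univoque Pisot number and is the least limit point of
the univoque Pisot numbers. Only finitely many univoque Pisot numbers are less
than $\chi$. In particular there is a least univoque Pisot number, and it is at
most $\beta_1$.
\end{theorem}

\begin{proof}
For $\beta=\chi$ the orbit is $t_0,t_1,0,0,\ldots$, so $\chi$ is univoque.

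For large even $n$, the polynomial $x^nX(x)-A(x)$ is negative at $\chi$ and
positive at $2$. Its root in $(\chi,2)$ is a Pisot number by Theorem~\ref{AT},
and is univoque by Proposition~\ref{chi}(ii). These roots tend to $\chi$, which
is therefore a limit from above of univoque Pisot numbers.

Suppose that infinitely many univoque Pisot numbers were less than $\chi$. By
Theorems~\ref{KL} and~\ref{AT}, they would accumulate at $\psi_2$, $\varphi_3$
or $\chi$. Proposition~\ref{gap} excludes $\varphi_3$, and excludes
accumulation at $\psi_2$ from above. Just below $\psi_2$ we have $\Psi<0$, and
just below $\chi$ we have $X<0$. So only the polynomials of Theorem~\ref{AT}
with a plus sign can vanish there. By Propositions~\ref{psi}
and~\ref{chi}(i), these supply only finitely many univoque numbers, a
contradiction. The bound $\beta_1$ comes from Proposition~\ref{two}.
\end{proof}

\subsection{The remaining finite check}

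Let $\mathcal E$ be the set of Pisot numbers in
$[1.78,\psi_2)\cup(1.87,\chi)$ that are covered neither by
Proposition~\ref{psi} nor by Proposition~\ref{chi}(i). By Theorem~\ref{AT} this
set is finite, and we have shown that it contains every univoque Pisot number
less than $\chi$. Statement (c) of the introduction is thus equivalent to:
\begin{quote}
\emph{The only univoque elements of $\mathcal E$ are $\beta_1$ and $\beta_2$.}
\end{quote}
This is the step that we have not reproved. It follows from the computation
reported in \cite[Section 5.3]{AFH}. There Boyd's algorithm \cite{Bo} is run on
$[1.78,1.85]\cup[1.87,1.91]$, omitting only the tails of the families of
Theorem~\ref{AT} (at $\chi$, from depth $33$ or more). This gives a list of
$530$ numbers containing $\mathcal E$, each of which is tested. We have not
repeated that computation.

\section{Comments and an open question}

\begin{itemize}
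\item Granted the finite check, the results above give the whole theorem of
\cite{AFH}. They replace its two tables of parametric expansions, the software
that guesses and verifies those tables, and the combinatorics on words used to
control limits of univoque numbers.
\item Can the finite check be replaced by an argument? Hare and Sidorov
\cite{HS} count $760$ Pisot numbers below $1.933$ that lie outside the families
of Amara and Talmoudi. We know of no property that singles out $\beta_1$ and
$\beta_2$ without examining those below $\chi$ one at a time.
\end{itemize}

\end{document}
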